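\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\d}{{\mathrm d}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Odd zeta values shifted by powers of $\pi$]{Hankel determinants for odd zeta values shifted by powers of $\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11J72, 11M06, 31A15, 33B15}
\keywords{Irrationality; zeta value; $\pi$; polygamma function; Hankel determinant}

\begin{abstract}
Krattenthaler and Zudilin gave two collections of numbers $\zeta(2m+1)-\lambda c_m\pi^{2m+1}$, with explicit rational $c_m$ and with $19$ and $21$ members, neither of which is entirely rational for any real $\lambda$. We show that the first $5$ and $6$ members suffice. We also treat two parameters at once, and collections starting at an arbitrary index. All this follows from an irrationality result for the Taylor coefficients of a polygamma function perturbed by a polynomial in $\tan\pi t$.
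\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

How does one show that a given line in $\mathbb R^M$ misses all rational points? The usual plan is to assume that it meets one, and to build from the coordinates of this point a non-zero rational number which is too small for its denominator. Traditionally that number is the sum of a hypergeometric series. It can also be a Hankel determinant of many such sums. This possibility was examined by Zudilin \cite{Zu17}, and its strength became clear with Fauzan's proof \cite{Fa26} of the irrationality of $\zeta(5)$. A determinant can be much smaller, and can have a much smaller denominator, than its entries suggest.

The lines in this note pass through the point $(\zeta(3),\zeta(5),\dots)$. Their directions are $(\alpha_m\pi^{2m+1})_{m\ge1}$ and $(\beta_m\pi^{2m+1})_{m\ge1}$, where, in terms of the Bernoulli numbers,
$$
\alpha_m=\frac{2^{2m}(2^{2m+2}-1)|B_{2m+2}|}{(2^{2m+1}-1)(m+1)(2m)!},
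\qquad
\beta_m=\frac{2^{2m}(2^{2m}-1)|B_{2m}|}{(2^{2m+1}-1)\,m\,(2m)!}.
$$
We construct suitable determinants in Section~\ref{s2}, bound their size in Section~\ref{s3} and their denominators in Section~\ref{s4}. The outcome is as follows.

\begin{theorem}
\label{th1}
Let $\lambda$ be any real number. Then there is an irrational number among the five numbers
$$
\zeta(2m+1)-\lambda\alpha_m\pi^{2m+1},\qquad m=1,\dots,5,
$$
and there is an irrational number among the six numbers
$$
\zeta(2m+1)-\lambda\beta_m\pi^{2m+1},\qquad m=1,\dots,6.
$$
\end{theorem}

The two shifts can also be applied together, and any number of initial terms can be discarded.

\begin{theorem}
\label{th2}
Let $\lambda$ and $\mu$ be any real numbers, and put
$$
\gamma_m=\zeta(2m+1)-(\lambda\alpha_m+\mu\beta_m)\pi^{2m+1}.
$$
Then at least one of $\gamma_1,\dots,\gamma_9$ is irrational. For every $k\ge2$, at least one of $\gamma_k,\gamma_{k+1},\dots,\gamma_{8k-3}$ is irrational.
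\end{theorem}

Both theorems are proved in Section~\ref{s5}.

Theorem~\ref{th1} with $19$ and $21$ in place of $5$ and $6$ is due to Krattenthaler and Zudilin \cite[Theorem~1]{KZ19}, and we know of no later improvement. Before them, T.~and Kh.~Hessami Pilehrood \cite{HP06} had treated two similar collections of $169$ numbers. The point of such statements is that the parameters are arbitrary. For $\lambda=\mu=0$, ranges shorter than those of Theorem~\ref{th2} are known; see Zudilin \cite{Zu02} and Davidson \cite{Da26}. The best possible form of Theorem~\ref{th1} would have two numbers in each collection. We do not reach it, and we comment on this at the end.

Several ingredients come from earlier work. Summing a rational function and its derivative over half-integers is the construction of \cite{KZ19}. Our $p$-adic estimates follow Fauzan's method in the form given by Lai \cite{La26}. Non-vanishing is deduced from a difference equation, as it is by Fischler, Lai, Sprang and Zudilin \cite{FLSZ26} and in \cite{Da26}. The paper \cite{FLSZ26} also uses the discreteness of the summation set to make a Hankel determinant small. We measure this effect by an energy problem with an upper constraint, of the type introduced by Rakhmanov \cite{Ra96}. The resulting bounds have closed forms, and no computer calculation is needed.

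\section{Polygamma functions}
\label{s2}

Write $\psi=\Gamma'/\Gamma$, and define
\begin{multline*}
\Theta(s,r,w)=\frac{(s+r)^2}{4}\log\sin\frac{\pi r}{s+r}-r^2\log2\\
+\frac{9s^2+20sr+6r^2+18sw-16rw+3w^2}{48}.
\end{multline*}
Theorems \ref{th1} and \ref{th2} are special cases of the next statement.

\begin{theorem}
\label{th3}
Let $1\le w\le r<s$ be integers with $\Theta(s,r,w)<0$, and let $Q$ be a complex polynomial of degree at most $r$. Then the coefficients of $1,t,\dots,t^{s-1}$ in the Taylor expansion at $t=0$ of
\begin{equation}
\psi^{(w-1)}(t+\tfrac12)+Q(\tan\pi t)
\label{func}
\end{equation}
are not all rational.
\end{theorem}

Until the end of Section~\ref{s4} we assume that these $s$ coefficients are rational, and we aim at the inequality $\Theta(s,r,w)\ge0$. Let $F$ be the function \eqref{func} multiplied by their common denominator. Its poles lie in $\mathbb Z+\frac12$ and have order at most $r$. Moreover,
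\begin{equation}
F(t+1)-F(t)=\frac{c}{(2t+1)^w}
\quad\text{with}\quad c\in\mathbb Z\setminus\{0\},
\label{diff}
\end{equation}
and $F(t)=F_0(t)+O(t^s)$ as $t\to0$, for some $F_0\in\mathbb Z[t]$. Hence, near an integer $k\ge0$, we have $F(t)=F_k(t)+O((t-k)^s)$, where
\begin{equation}
F_k(t)=F_0(t-k)+\sum_{j=1}^k\frac{c}{(2t-2j+1)^w}.
\label{Fk}
\end{equation}

Let $n$ be a large even integer. Implied constants below depend only on $F,s,r,w$. Put
$$
\eta=\frac{s-r}2,\qquad q=\frac{s+r}2=\eta+r,\qquad H=\eta n,
$$
and
$$
P(t)=\prod_{j=1}^n(2t-2j+1),\qquad D(t)=\prod_{k=0}^n(t-k),\qquad R(t)=\frac{P(t)^r}{D(t)^s}.
$$
For a polynomial $f$ define
\begin{equation}
L(f)=\sum_{k=0}^n\Res_{t=k}f(t)R(t)F(t)=\sum_{k=0}^n\Res_{t=k}f(t)R(t)F_k(t).
\label{L}
\end{equation}
The second expression shows that the Hankel determinants
$$
\Delta_h=\det\bigl(L(t^{i+j})\bigr)_{0\le i,j<h},\qquad \Delta_0=1,
$$
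are rational numbers.

\begin{lemma}
\label{lem1}
We have $\Delta_h\ne0$ for some $h$ with $H-s-r\le h\le H$.
\end{lemma}

\begin{proof}
Take the largest $h\le H$ with $\Delta_h\ne0$. There is a monic polynomial $U$ of degree $h$ such that $L(t^iU)=0$ for $0\le i<h$. We claim that this holds for all $i<H$. Otherwise, let $l<H$ be the least index with $L(t^lU)\ne0$, so that $l\ge h$. In the basis $1,t,\dots,t^{h-1},U,tU,\dots,t^{l-h}U$, the form $(f,g)\mapsto L(fg)$ has a block diagonal matrix whose second block is anti-triangular. Therefore
$$
\Delta_{l+1}=\pm\Delta_h\,L(t^lU)^{l+1-h}\ne0,
$$
contrary to the choice of $h$.

Write the sum of the principal parts of $URF$ at $0,1,\dots,n$ as $V/D^s$, with a polynomial $V$. In the expansion of $V/D^s$ at infinity, the coefficient of $t^{-i-1}$ is $L(t^iU)$. The claim thus gives $\deg V\le s(n+1)-H-1$. The function $E=V-UP^rF$ vanishes to order at least $s$ at $0,1,\dots,n$. Hence
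$$
Z(t)=(2t-2n+1)^rU(t)E(t+1)-(2t+1)^rU(t+1)E(t)
$$
vanishes to order at least $s$ at $0,1,\dots,n-1$. By \eqref{diff} and the identity $(2t-2n+1)P(t+1)=(2t+1)P(t)$, the function $Z$ is a polynomial:
\begin{multline*}
Z(t)=(2t-2n+1)^rU(t)V(t+1)-(2t+1)^rU(t+1)V(t)\\
-c\,(2t+1)^{r-w}P(t)^rU(t)U(t+1).
\end{multline*}
If $Z$ were zero, the rational function $Y=V/(UP^r)$ would satisfy $Y(t+1)-Y(t)=c/(2t+1)^w$. This is impossible, because in the partial-fraction expansion of the left-hand side the coefficients of $(t-a)^{-w}$, $a\in\mathbb C$, add up to zero. Consequently,
$$
sn\le\deg Z\le\max\{r+h+s(n+1)-H-1,\ r+rn+2h\}.
$$
Since $(s-r)n=2H$, either alternative gives $h\ge H-s-r$.
\end{proof}

From now on $h$ is the index supplied by Lemma~\ref{lem1}, and $\Delta=\Delta_h$.

\section{Logarithmic energy}
\label{s3}

For bounded measurable real functions $\varphi,\chi$ on $\mathbb R$ with compact support, put
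$$
I(\varphi,\chi)=-\iint\log|u-v|\,\varphi(u)\chi(v)\,\d u\,\d v,
\qquad I(\varphi)=I(\varphi,\varphi).
$$
It is classical that $I(\varphi)\ge0$ whenever $\int\varphi=0$; see \cite[Lemma~I.1.8]{ST97}. A lower bound on $\varphi$ allows us to say more.

\begin{lemma}
\label{lem2}
Let $\theta>r$. Suppose that $\int\varphi=0$, that $\varphi\ge-r$ everywhere, and that $\varphi=\theta-r$ on an interval of length $n$. Then
$$
I(\varphi)\ge-n^2\theta^2\log\sin\frac{\pi r}{2\theta}.
$$
\end{lemma}

\begin{proof}
As $\int\varphi=0$, both sides scale in the same way under affine changes of the variable. So we may take the interval to be $(-1,1)$. For $y>0$ set
$$
\kappa(y)=\int_{-y}^y\frac{\varphi(u)\,\d u}{\sqrt{y^2-u^2}}.
$$
For $u^2\ne v^2$ and large $X$ we have
\begin{multline*}
\int_{\max\{|u|,|v|\}}^X\frac{y\,\d y}{\sqrt{(y^2-u^2)(y^2-v^2)}}\\
=\log\bigl(\sqrt{X^2-u^2}+\sqrt{X^2-v^2}\,\bigr)-\tfrac12\log|u^2-v^2|.
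\end{multline*}
The first logarithm is $\log2X+O(X^{-2})$ on the support of $\varphi(u)\varphi(v)$. Integrate against this product and let $X\to\infty$. With $\varphi_+$ and $\varphi_-$ denoting the even and odd parts of $\varphi$, we obtain
$$
\int_0^\infty y\,\kappa(y)^2\,\d y=I(\varphi_+)\le I(\varphi_+)+I(\varphi_-)=I(\varphi).
$$

The hypothesis $\varphi\ge\theta\one_{(-1,1)}-r$ implies
$$
\kappa(y)\ge g(y):=2\theta\arcsin\min\{1,1/y\}-\pi r.
$$
The function $g$ is non-negative up to its zero $b=1/\sin(\pi r/(2\theta))>1$. For $y\ge1$, a primitive of $y\,g(y)^2$ is
$$
\tfrac12y^2g(y)^2+2\theta g(y)\sqrt{y^2-1}+4\theta^2\log y,
$$
and its value at $y=1$ equals $\int_0^1y\,g(y)^2\,\d y$. Hence
$I(\varphi)\ge\int_0^by\,g(y)^2\,\d y=4\theta^2\log b$, as required.
\end{proof}

\begin{lemma}
\label{lem3}
We have
$$
\log|\Delta|\le n^2\Bigl(r\eta\log2+\eta^2\bigl(\tfrac32-\log n\bigr)+q^2\log\sin\frac{\pi r}{2q}\Bigr)+O(n\log n).
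$$
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the set of points of $\mathbb Z+\frac12$ outside $[0,n]$. The factor $P^r$ cancels the poles of $F$ inside $[0,n]$. On the circles $|t|=N$ of large integer radius we have $F(t)=O(\log N)$, by Stirling's formula and the relation
\begin{equation}
\psi(\tfrac12+t)-\psi(\tfrac12-t)=\pi\tan\pi t.
\label{refl}
\end{equation}
If $\deg f\le2h-2$, then $\deg(fR)\le-s-2$, and the residue theorem gives
$$
L(f)=-\sum_{x\in\mathcal X}\frac1{2\pi\mathrm i}\oint_{|t-x|=1/4}f(t)R(t)F^x(t)\,\d t.
$$
Here $F^x$ is the principal part of $F$ at $x$. Up to translation there are at most two different principal parts. So $F^x$ is bounded on its circle uniformly in $x$, and the series converges absolutely.

By Heine's formula, $h!\,\Delta$ is obtained by applying $L$ in each variable to $W^2$, where $W=\prod_{1\le i<j\le h}(t_j-t_i)$. Thus
\begin{equation}
\Delta=\frac{(-1)^h}{h!}\sum_{x_1,\dots,x_h\in\mathcal X}\oint\dotsi\oint W^2\prod_{i=1}^hR(t_i)F^{x_i}(t_i)\,\frac{\d t_i}{2\pi\mathrm i},
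\label{heine}
\end{equation}
the integrals being over $|t_i-x_i|=\frac14$. Suppose that $r+1$ of the points $x_i$ are equal to the same $x$. Since $W$ is antisymmetric, each of its monomials in the corresponding differences $t_i-x$ has distinct exponents, and one of these is at least $r$. This cancels the pole of $F^x(t_i)$, so the term of \eqref{heine} vanishes.

Consider a remaining term, and put $\rho=\sum_i\one_{C_i}$ with $C_i=[x_i-\frac12,x_i+\frac12)$. Then
$$
0\le\rho\le r,\qquad \int\rho=h,\qquad \rho=0\ \text{on}\ (0,n).
$$
On the contours we have
$$
\log|t_i-t_j|\le-I(\one_{C_i},\one_{C_j})+O\Bigl(\frac1{1+|x_i-x_j|}\Bigr).
$$
No point occurs more than $r$ times, and $I(\one_{C_i})=\frac32$. Summing over $i\ne j$, we get
$$
\log|W^2|\le-I(\rho)+O(n\log n).
$$
Similarly, for $1\le j\le n$, both $\log|t_i-j|$ and $\log|t_i-j+\frac12|$ are equal to $-I(\one_{[j-1,j]},\one_{C_i})+O(1/(1+|x_i-j|))$. It follows that
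$$
\log|R(t_i)|=rn\log2+2\eta\,I(\one_{[0,n]},\one_{C_i})-s\log|x_i|+O(\log n).
$$

Now let $\nu=(h/n)\one_{[0,n]}$. Since $h/n\le\eta$ and $I(\one_{[0,n]},\rho)\le0$ for large $n$, we have
$$
-I(\rho)+2\eta\,I(\one_{[0,n]},\rho)\le-I(\rho)+2I(\nu,\rho)=I(\nu)-I(\nu-\rho).
$$
Here $I(\nu)=h^2(\frac32-\log n)$ and $h=\eta n+O(1)$. Lemma~\ref{lem2} applies to $\varphi=\nu-\rho$ with $\theta=h/n+r=q+O(1/n)$. Therefore each term of \eqref{heine} is at most $\prod_i|x_i|^{-s}$ times the exponential of the asserted bound. Finally, $\bigl(\sum_{x\in\mathcal X}|x|^{-s}\bigr)^h\le e^{O(n)}$, because $s\ge2$.
\end{proof}

\section{Denominators}
\label{s4}

Let $v_p$ denote the $p$-adic valuation. We compare the denominator of $\Delta$ with a power of
$$
\Pi=\prod_{j=1}^{2n}j!=\prod_{0\le i<j\le2n}(j-i).
$$
Stirling's formula gives
\begin{equation}
\log\Pi=2n^2\log2n-3n^2+O(n\log n).
\label{Pi}
\end{equation}
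For small primes it is enough to estimate the entries in a suitable basis.

\begin{lemma}
\label{lem4}
Uniformly for odd primes $p\le\sqrt{2n}$,
$$
-v_p(\Delta)\le\tfrac12\eta^2v_p(\Pi)+O(n\log n).
$$
For $p=2$ the same holds with $r\eta n^2$ added to the right-hand side.
\end{lemma}

\begin{proof}
Let $d=O(\log n)$ be the least integer with $p^d>2n+H$. Substitute $t=k+p^du$ in the $k$-th residue of \eqref{L}. For $1\le l<h$ we have
$$
\binom{p^du}l=\frac{p^du}l\prod_{j=1}^{l-1}\Bigl(\frac{p^du}j-1\Bigr)\in\mathbb Z_p[u].
$$
By Vandermonde's convolution, $\binom ti\in\mathbb Z_p[u]$ for $0\le i<h$. Furthermore,
$$
p^{dw}F_k(t)\in\mathbb Z_p[[u]]
\quad\text{and}\quad
R(t)\in\frac{P(k)^r}{(k!\,(n-k)!)^s}\,(p^du)^{-s}\,\mathbb Z_p[[u]].
$$
The number $k!\,(n-k)!$ divides $n!$. The integer $P(k)=2^nn!\binom{k-1/2}n$ has valuation at least $v_p(n!)$ when $p$ is odd. As $v_p(n!)\le n/(p-1)$, we obtain, for odd $p$ and $0\le i,j<h$,
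$$
-v_p\biggl(L\biggl(\binom ti\binom tj\biggr)\biggr)\le\frac{2H}{p-1}+O(\log n).
$$
For $p=2$ we have to add $rn$ to this bound.

The determinant of these entries is $\Delta/\prod_{i<h}i!^2$. Legendre's formula gives $v_p(i!)=i/(p-1)+O(\log n)$ for $i=O(n)$. Hence, for odd $p$,
$$
-v_p(\Delta)\le\frac{2Hh-h^2}{p-1}+O(n\log n)\le\frac{\eta^2n^2}{p-1}+O(n\log n),
$$
and there is an extra term $rnh\le r\eta n^2$ for $p=2$. It remains to note that $v_p(\Pi)=2n^2/(p-1)+O(n\log n)$.
\end{proof}

For a prime $p>\sqrt{2n}$ and $0\le a<p$, let $K_a$ and $J_a$ be the numbers of even and of odd integers, respectively, that lie in $[0,2n]$ and are congruent to $2a$ modulo~$p$. They count the roots of $D$ and of $P$ which reduce to $a$. Put
$$
m_a=sK_a-rJ_a+w.
$$

\begin{lemma}
\label{lem5}
For every prime $p>\sqrt{2n}$,
$$
-v_p(\Delta)\le\frac14\sum_{a\,:\,K_a\ge2}m_a^2.
$$
\end{lemma}

\begin{proof}
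Write $L=\sum_aL_a$, where $L_a$ collects the terms of \eqref{L} with $k\equiv a\pmod p$. Let $M_a=(L_a(t^{i+j}))_{0\le i,j<h}$.

If $K_a=0$, then $M_a=0$. If $K_a=1$, then $L_a$ is a single residue, at $k$ say, and $(t-k)^s/D(t)^s\in\mathbb Z_p[[t-k]]$. Also $P^rF_k\in\mathbb Z[t]$, by \eqref{Fk} and $w\le r$. So in both cases $M_a$ has entries in $\mathbb Z_p$.

Let $K_a\ge2$, and substitute $t=k+pu$ in the residue at $k\equiv a$. At $t=k$, every non-zero value of a linear factor of $P$ or $D$ has valuation at most $1$, because $p^2>2n$. Hence
$$
R(t)\in p^{rJ_a-sK_a}u^{-s}\mathbb Z_p[[u]],\qquad
F_k(t)\in p^{-w}\mathbb Z_p[[u]],\qquad
t-a\in p\,\mathbb Z[u].
$$
Together with $\d t=p\,\d u$, this yields
$$
v_p\bigl(L_a((t-a)^{i+j})\bigr)\ge i+j+1-m_a.
$$
Every $\ell\times\ell$ minor of the matrix with these entries therefore has valuation at least $\ell^2-m_a\ell\ge-m_a^2/4$. The bases $(t-a)^i$ and $t^i$ differ by a unimodular integer matrix. By the Cauchy--Binet formula, the minors of $M_a$ satisfy the same bound.

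By multilinearity and Laplace expansion, $\Delta=\det\sum_aM_a$ is a signed sum of products which contain one minor, possibly empty, of each $M_a$. The lemma follows.
\end{proof}

\begin{lemma}
\label{lem6}
As $n\to\infty$,
$$
-\log|\Delta|\le\tfrac12\eta^2\log\Pi+(r\eta\log2+\Sigma)\,n^2+o(n^2),
$$
where
$$
\Sigma=\tfrac34(\eta^2+2\eta w)+\tfrac14w^2+\bigl(\tfrac34-\log2\bigr)q^2-\tfrac16(s-r+w)^2-\tfrac1{48}(s-2r+w)^2.
$$
\end{lemma}

\begin{proof}
Let $p>\sqrt{2n}$. Reduction modulo $p$ splits $\{0,1,\dots,2n\}$ into progressions of lengths $T_a=K_a+J_a$. Since $v_p(\Pi)=\frac12\sum_aT_a(T_a-1)$, Lemma~\ref{lem5} gives
\begin{equation}
-v_p(\Delta)-\tfrac12\eta^2v_p(\Pi)\le\frac14\sum_a\bigl(m_a^2\,\one_{K_a\ge2}-\eta^2T_a(T_a-1)\bigr).
\label{chain}
\end{equation}
Progressions of length at most $1$ contribute nothing. In particular, the right-hand side vanishes for $p>2n$.

The terms of a progression alternate in parity. If its length $T$ is even, then $m_a=\eta T+w$. If $T$ is odd, then $m_a=\eta T+w+q$ or $m_a=\eta T+w-q$, according as the first term is even or odd. For $T\ge2$, the condition $K_a\ge2$ fails in exactly two cases: when $T=2$, and when $T=3$ with an odd first term. In these cases $m_a$ is $s-r+w$ and $s-2r+w$, respectively. So the summand in \eqref{chain}, averaged over the two parities of the first term, equals
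\begin{multline*}
e(T)=(\eta^2+2\eta w)T+w^2+q^2\one_{T\text{ odd}}\\
-(s-r+w)^2\one_{T=2}-\tfrac12(s-2r+w)^2\one_{T=3}\qquad(T\ge2).
\end{multline*}
The two values being averaged differ by $O(T)$. Put $e(1)=0$ and extend $e$ to $[1,\infty)$ by linear interpolation.

For $p\le2n$ write $2n+1=Tp+b$ with $0\le b<p$. The progressions starting at $0,\dots,b-1$ have length $T+1$, and those starting at $b,\dots,p-1$ have length~$T$. In each group the numbers of even and of odd first terms differ by at most one. Hence the right-hand side of \eqref{chain} is
$$
\frac p4\,e\Bigl(\frac{2n+1}p\Bigr)+O\Bigl(\frac np\Bigr).
$$
Multiply by $\log p$ and sum over $\sqrt{2n}<p\le2n$. The error terms add up to $O(n\log n)$. The function $x\,e(1/x)$ is bounded and continuous on $(0,1]$. By the prime number theorem, the sum of the main terms, divided by $n^2$, tends to
$$
\int_0^1x\,e(1/x)\,\d x=\int_1^\infty\frac{e(y)}{y^3}\,\d y=\sum_{T\ge2}\frac{e(T)}{T(T^2-1)}.
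$$
In the last step we used $\int_{T-1}^{T+1}(1-|y-T|)\,y^{-3}\,\d y=1/(T(T^2-1))$. The series equals $\Sigma$, because
$$
\sum_{T\ge2}\frac1{T^2-1}=\frac34,\qquad
\sum_{T\ge2}\frac1{T(T^2-1)}=\frac14,\qquad
\sum_{\substack{T\ge3\\T\text{ odd}}}\frac1{T(T^2-1)}=\frac34-\log2.
$$

The primes $p\le\sqrt{2n}$ are covered by Lemma~\ref{lem4}, with a total error $O(n^{3/2}\log n)$. Since $\Delta$ is a non-zero rational number, $\log|\Delta|=\sum_pv_p(\Delta)\log p$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th3}}]
Add the inequalities of Lemmas \ref{lem3} and \ref{lem6}, and insert \eqref{Pi}. The terms in $n^2\log n$ cancel. Dividing by $n^2$ and letting $n\to\infty$, we find
$$
0\le q^2\log\sin\frac{\pi r}{2q}+(\eta^2+2r\eta)\log2+\Sigma.
$$
On the right-hand side, the total coefficient of $\log2$ is $\eta^2+2r\eta-q^2=-r^2$. The terms without logarithms add up to
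$$
\tfrac38(s^2+r^2)+\tfrac34(s-r)w+\tfrac14w^2-\tfrac16(s-r+w)^2-\tfrac1{48}(s-2r+w)^2,
$$
which is $(9s^2+20sr+6r^2+18sw-16rw+3w^2)/48$. Thus $\Theta(s,r,w)\ge0$, contrary to the hypothesis.
\end{proof}

\section{Zeta values}
\label{s5}

It remains to recognise the numbers of Section~\ref{s1} as Taylor coefficients.

\begin{proof}[Proof of Theorems~\textup{\ref{th1}} and \textup{\ref{th2}}]
We start from
$$
\psi(\tfrac12+t)=\psi(\tfrac12)+\sum_{i\ge2}(-1)^i(2^i-1)\zeta(i)\,t^{i-1}.
$$
By \eqref{refl}, the odd part of this series is $\frac\pi2\tan\pi t$. Therefore
$$
\Psi(t):=\frac\pi2\tan\pi t-\psi(\tfrac12+t)+\psi(\tfrac12)=\sum_{m\ge1}(2^{2m+1}-1)\,\zeta(2m+1)\,t^{2m}.
$$
Euler's formula $\zeta(2m)=2^{2m-1}|B_{2m}|\pi^{2m}/(2m)!$, inserted into the odd part and into its derivative, gives
\begin{align*}
2\pi^2\tan\pi t&=\sum_{m\ge1}2m\,(2^{2m+1}-1)\,\beta_m\pi^{2m+1}\,t^{2m-1},\\
\frac\pi2\tan^2\pi t&=\sum_{m\ge1}(2^{2m+1}-1)\,\alpha_m\pi^{2m+1}\,t^{2m}.
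\end{align*}

The function
$$
\Phi(t)=\frac{\lambda\pi}2\tan^2\pi t-\Psi(t)
$$
is of the form \eqref{func} with $w=1$ and $r=2$. It is even and vanishes at $0$. Its coefficients of $t^2,t^4,\dots,t^{10}$ are integer multiples of the five numbers in Theorem~\ref{th1}. Since
$$
\Theta(12,2,1)=49\log\sin\frac\pi7-4\log2+\frac{1987}{48}=-2.29\ldots,
$$
Theorem~\ref{th3} shows that one of them is irrational.

Next consider
$$
G(t)=\Phi'(t)+2\mu\pi^2\tan\pi t=-\sum_{m\ge1}2m\,(2^{2m+1}-1)\,\gamma_m\,t^{2m-1}.
$$
For $\lambda=0$ this function is of the form \eqref{func} with $w=r=2$. Its first $13$ Taylor coefficients involve only $\gamma_1,\dots,\gamma_6$, and
$$
\Theta(13,2,2)=\frac{225}4\log\sin\frac{2\pi}{15}-4\log2+\frac{827}{16}=-1.68\ldots.
$$
As $\mu$ is arbitrary, this completes the proof of Theorem~\ref{th1}.

For general $\lambda$ and $\mu$, the function $G$ is of the form \eqref{func} with $w=2$ and $r=3$. Its first $19$ coefficients involve only $\gamma_1,\dots,\gamma_9$, and
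$$
\Theta(19,3,2)=121\log\sin\frac{3\pi}{22}-9\log2+\frac{1681}{16}=-7.47\ldots.
$$
This proves the first assertion of Theorem~\ref{th2}.

Finally, let $k\ge2$. Each differentiation raises the degree in $\tan\pi t$ by at most one. So $G^{(2k-3)}(t)-G^{(2k-3)}(0)$ is of the form \eqref{func} with $w=2k-1$ and $r=2k$. Its Taylor series consists of integer multiples of $\gamma_mt^{2m-2k+2}$ with $m\ge k$. If $\gamma_k,\dots,\gamma_{8k-3}$ were all rational, then so would be its first $14k-2\ge13k$ coefficients. However, $\Theta$ is homogeneous of degree $2$, and it increases with $w\ge0$ when $s>r$. Hence
$$
\Theta(13k,2k,2k-1)\le k^2\,\Theta(13,2,2)<0,
$$
and Theorem~\ref{th3} gives a contradiction.
\end{proof}

We close with the statement that Theorem~\ref{th1} falls short of. A single member of either collection can be made rational by the choice of $\lambda$, so at least two members are needed. We have $\alpha_1=\frac1{14}$, $\alpha_2=\frac1{93}$, $\beta_1=\frac17$ and $\beta_2=\frac1{186}$. Eliminating $\lambda$ shows that the indices $m=1,2$ suffice if and only if the triples
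$$
1,\quad \pi^2,\quad 93\zeta(5)-14\pi^2\zeta(3)
\qquad\text{and}\qquad
1,\quad \pi^2,\quad 186\zeta(5)-7\pi^2\zeta(3),
$$
respectively, are linearly independent over $\mathbb Q$. This would follow from the conjectured algebraic independence of $\pi$, $\zeta(3)$ and $\zeta(5)$, but we cannot prove it. Theorem~\ref{th3} does not shorten either collection any further, since $\Theta(10,2,1)=3.00\ldots$ and $\Theta(11,2,2)=4.37\ldots$ are positive.

\end{document}
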